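# Hide-and-Seek Games with Heterogeneous Locations and Resources: Near-Linear Algorithms and Their Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a zero-sum game in which a hider distributes items among $n$ locations and a seeker sends inspection units to some of them. Locations have capacities, detection rates, and values; units have accuracies; and items have weights. Bahamondes and Dahan solved the game in time $O(n^2)$ when only capacities and detection rates vary, and proposed the other three features as extensions. We treat every combination of the five features. First, we express equilibrium marginals by explicit formulas in $d$ thresholds, where $d$ is the smaller of the players' numbers of resource types. We then compute an exact Nash equilibrium with supports of size at most $n$. For input size $N$, this takes time $O(n)$ if each player has one type, $O(N\log^2N)$ if one player does, and $N(\log N)^{O(1)}$ for every fixed $d$. Finally, we show that once both players have many types, heterogeneous detection rates or values suffice to encode every matrix game, with linear overhead.

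## 1. Introduction

This article concerns a hide-and-seek game with many resources on each side. A hider stores items in locations of limited capacity, while a seeker assigns inspection units to locations. An inspection may fail, and the hider collects the value of whatever is not found. Our aim is to compute an exact mixed strategy Nash equilibrium (NE) in time close to the size of the input.

Such games model the search for contraband and the monitoring of infrastructure. In these settings, some sites are harder to search than others and some matter more. Inspection teams carry different equipment, and hidden goods cause different amounts of harm.

Bahamondes and Dahan (2023) solved the game with heterogeneous capacities and detection rates. Their conclusion proposes adding heterogeneous location values, inspection resources, and commodities. Some of these features have been studied separately, but to our knowledge their interaction has not. We ask two questions: *(i) Which combinations of features admit an explicit solution and a near-linear algorithm? (ii) What obstructs the other combinations?*

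### 1.1. Contributions

Let $d$ be the smaller of the players' numbers of resource types. We reduce the game to maximizing an explicit concave function of $d$ thresholds, and give formulas for both players' equilibrium marginals (Theorem 1). The characterization holds for all parameter values and contains the model of Bahamondes and Dahan as a case with $d=1$.

We then compute a NE in near-linear time for every fixed $d$, with arbitrary capacities, detection rates, and values (Theorem 2). For $d=1$ the time is $O(N\log^2N)$. When each player's resources are identical, it is $O(n)$. This is optimal, and improves the $O(n^2)$ bound of Bahamondes and Dahan in a more general model.

One would like the same result with no restriction on $d$. We show that it would yield a near-linear exact algorithm for all matrix games (Theorem 3), even if all capacities equal one and only one of the two other location parameters varies. Together, these results classify all 32 combinations of the five features (Corollary 1).

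### 1.2. Related Work

The game originates with von Neumann (1953). Gal and Casas (2014) added imperfect detection of a single hidden object. Dziubiński and Roy (2018) allowed multiple resources and location values, with unit capacities and perfect detection. In that setting, Emadi and Bhattacharya (2020) compute the value in linear time from sorted location values. Korzhyk et al. (2011) solve general-sum security games with unit capacities and identical resources in quadratic time. Hellerstein and Lidbetter (2021) solve games in which one player chooses a base of a polymatroid and the other chooses a single coordinate.

The closest work on heterogeneous resources is by McCann and Dahan. Their 2023 paper solves the game with heterogeneous sensors and identical items when the locations differ only in size. Their 2025 paper allows heterogeneous resources for both players, as well as private information, on capacitated locations, and computes a NE with linear support in polynomial time. The case of constant detection rates and values (Proposition 2) should be credited to them. We do not consider private information.

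We follow Dziubiński and Roy (2018) and Bahamondes and Dahan (2023) in computing marginals first and coordinating resources second. With the thresholds fixed, our subproblem is a polymatroid optimization problem of the kind studied in scheduling by Shioura et al. (2015). Our searches adapt ideas of Megiddo (1983, 1984), Frederickson and Johnson (1984), and Norton et al. (1992). Our coordination step adapts the sampling method of Madow (1949) and the preemptive scheduling method of Gonzalez and Sahni (1978).

Section 2 defines the game, and Section 3 characterizes its equilibrium marginals. Section 4 gives the algorithms, Section 5 the reduction from matrix games, and Section 6 concludes. The proofs follow the references.

## 2. Problem Description

We write $[n]=\{1,\dots,n\}$, $z(T)=\sum_{i\in T}z_i$, and $t^+=\max\{t,0\}$. Each location $i\in[n]$ has a *capacity* $c_i\in\mathbb Z_{>0}$, a *detection rate* $p_i\in(0,1]$, and a *value* $v_i>0$. We set $q_i=v_ip_i$ and $m=c([n])$.

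The seeker S has $r_S\le n$ units with *accuracies* $a_1\ge\dots\ge a_{r_S}$ in $(0,1]$, and places at most one at each location. The hider H has $r_H\le m$ items with *weights* $w_1\ge\dots\ge w_{r_H}>0$, and places at most $c_i$ at location $i$. Let $x_i$ be the accuracy placed at $i$ (zero if there is none), and let $y_i$ be the total weight placed there. In the game $\Gamma$, the players randomize independently, and S minimizes while H maximizes the expectation of

$$u(x,y)=\sum_{i=1}^n v_i(1-p_ix_i)\,y_i .$$

Since $u$ is nonincreasing in $x$ and nondecreasing in $y$, we may require that all resources be deployed. The game of Bahamondes and Dahan is the case in which all values, accuracies, and weights equal one.

The *strength* of a resource is its accuracy or weight, and a player's resources of equal strength form a *type*. The players have $d_S$ and $d_H$ types, each given with its multiplicity. We set

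$$N=n+d_S+d_H,\qquad d=\min\{d_S,d_H\}.$$

Running times count arithmetic operations, comparisons, and roundings of numbers of size $O(m)$.

Writing out $n$ allocations takes quadratic space, so we represent a mixed strategy by a *schedule*. This is a list of records, each placing some number of resources of one type at one location during a subinterval of $[0,1)$. To play the strategy, one draws a uniform time in $[0,1)$ and reads the records that contain it.

## 3. Analytical Characterization of Equilibrium Strategies

We first pass to a continuous game. We then write it in a form that treats both players alike, and solve it in terms of $d$ thresholds.

### 3.1. Continuous Equivalence

Consider a player who may place $b_i$ resources at location $i$. Let $F(k)$ be the total strength of the player's $k$ strongest resources, or of all of them if there are fewer than $k$. The function $\operatorname{rk}(T)=F(b(T))$ is monotone and submodular. Define

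$$P=\{z\ge0: z(T)\le \operatorname{rk}(T)\ \ \forall\, T\subseteq[n]\},\qquad \mathcal Z(b,F)=\{z\in P: z([n])=\operatorname{rk}([n])\}.$$

A set $T$ is *tight* for $z$ if $z(T)=\operatorname{rk}(T)$. We use two results of Edmonds (1970).

- **(E1)** A vector $z\in\mathcal Z(b,F)$ maximizes $\pi\cdot z$ if and only if every set $\{i:\pi_i\ge t\}$ is tight for $z$.
- **(E2)** For $D\in[0,\infty]^n$, every maximal element of $\{z\in P:z\le D\}$ has coordinate sum $\min_T\{\operatorname{rk}(T)+D([n]\setminus T)\}$.

The *marginal* of a mixed strategy is the expectation of $x$ or $y$. Let $F_S$ and $F_H$ be the two players' functions $F$.

**Proposition 1.** *The sets of marginals of S and H are $\mathcal Z(\mathbf 1,F_S)$ and $\mathcal Z(c,F_H)$. A strategy profile is a NE of $\Gamma$ if and only if its marginals form a saddle point of $u$ on these polytopes.*

### 3.2. Preliminary Analysis

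Let B be a player with $d$ types, and let A be the opponent. Denote their capacity vectors by $\gamma$ and $b$, respectively. From now on, $F$ refers to A and $\mathcal Z=\mathcal Z(b,F)$.

Let B's distinct strengths be $f_1>\dots>f_d$, and put $f_{d+1}=0$ and $\varepsilon_j=f_j-f_{j+1}$. Let $n_j$ be the number of B's resources of strength at least $f_j$. The $k$ strongest resources of B have total strength $\sum_j\varepsilon_j\min\{k,n_j\}$. Hence B's polytope is the Minkowski sum

$$\sum_{j=1}^d\varepsilon_j\{\zeta\in\mathbb R^n:0\le\zeta\le\gamma,\ \zeta([n])=n_j\},$$

because by (E1) the two sets have the same maximum in every direction.

We may therefore let B choose $d$ *layers* $\zeta^1,\dots,\zeta^d$ with $0\le\zeta^j\le\gamma$ and *budgets* $\zeta^j([n])=r_j$. Player A chooses $z\in\mathcal Z$ and maximizes

$$g(z,\zeta)=\sum_{i=1}^n\Big[\beta_iz_i-(q_iz_i-\delta_i)\sum_{j=1}^d\varepsilon_j\zeta^j_i\Big],$$

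with the following dictionary. When B is the hider, the layers record unused capacity.

| B | $z$ | marginal of B | $\beta_i$ | $\delta_i$ | $r_j$ | $g$ |
|---|---|---|---|---|---|---|
| S | $y$ | $x=\sum_j\varepsilon_j\zeta^j$ | $v_i$ | $0$ | $n_j$ | $u$ |
| H | $x$ | $y=w_1c-\sum_j\varepsilon_j\zeta^j$ | $w_1q_ic_i$ | $v_i$ | $m-n_j$ | $w_1\sum_iv_ic_i-u$ |

We now price the budgets with *thresholds* $\theta\in\mathbb R^d$. For $\zeta$ in the box $\mathcal B=\{\zeta:0\le\zeta^j\le\gamma\ \forall j\}$, let

$$\sigma_j(\zeta)=\varepsilon_j\big(\zeta^j([n])-r_j\big),\qquad \mathcal L_\theta(z,\zeta)=g(z,\zeta)+\theta\cdot\sigma(\zeta),$$

$$h_\theta(\zeta)=\max_{z\in\mathcal Z}\mathcal L_\theta(z,\zeta),\qquad \Phi(\theta)=\min_{\zeta\in\mathcal B}h_\theta(\zeta).$$

The function $h_\theta(\zeta)$ is convex in $\zeta$ and affine in $\theta$, so $\Phi$ is concave.

Fix $\theta$, and label the layers so that $\theta_1\le\dots\le\theta_d$. Once B responds optimally in $\mathcal B$, the return of A at location $i$ is concave and piecewise affine in $z_i$. Its breakpoints and slopes are

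$$\tau_{ij}=\frac{(\delta_i+\theta_j)^+}{q_i}\quad(j\in[d]),\qquad s_{ij}=\beta_i-q_i\gamma_i\sum_{l<j}\varepsilon_l\quad(j\in[d+1]).$$

With $\tau_{i0}=0$ and $\tau_{i,d+1}=\infty$, we call $[\tau_{i,j-1},\tau_{ij}]$ *segment* $(i,j)$; it has slope $s_{ij}$. List the $K=n(d+1)$ segments by their slopes $\mu_1\ge\dots\ge\mu_K$, breaking ties by location index. Let $D_{ik}$ be the right endpoint of the last segment of location $i$ among the first $k$, or zero if there is none.

### 3.3. Analytical Characterization

Let $\Lambda$ consist of zero and the strengths of A. Let $F^*(\lambda)=\sum(f-\lambda)^+$, where the sum runs over all resources of A and $f$ is the resource's strength. For $0\le k\le K$, define

$$G_k(\lambda)=F^*(\lambda)+\sum_{i=1}^n\min\{\lambda b_i,D_{ik}\},\qquad R_k=\min_{\lambda\in\Lambda}G_k(\lambda).$$

Let $\lambda_k$ be the largest minimizer. Let $\pi_i=\mu_k$ for the first $k$ such that $D_{ik}>\lambda_kb_i$, which exists because $D_{iK}=\infty$. Finally, set

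$$z_i(\theta)=\sum_{k:\ \text{segment }k\text{ belongs to }i}(R_k-R_{k-1}),\qquad \zeta_i^j(\theta)=\operatorname{median}\Big\{0,\ \frac{s_{ij}-\pi_i}{q_i\varepsilon_j},\ \gamma_i\Big\}.$$

**Theorem 1.**

*(i) For every $\theta$, the pair $(z(\theta),\zeta(\theta))$ is a saddle point of $\mathcal L_\theta$ on $\mathcal Z\times\mathcal B$, and*

$$\Phi(\theta)=\sum_{k=1}^K\mu_k(R_k-R_{k-1})-\sum_{j=1}^d\varepsilon_j\Big[r_j\theta_j+\sum_{i=1}^n\gamma_i(-\delta_i-\theta_j)^+\Big].\tag{1}$$

*(ii) The function $\Phi$ has a maximizer $\theta^*$. Let $\mathcal N$ be the set of values that $\zeta(\cdot)$ takes in every neighborhood of $\theta^*$. Some convex combination $\zeta^*$ of $\mathcal N$ meets all budgets. For any such combination, $(z(\theta^*),\zeta^*)$ is an equilibrium of $g$, with value $\Phi(\theta^*)$.*

To relate this to earlier work, let all strengths equal one and take B = H. Then $\Lambda=\{0,1\}$, and the seeker fills a knapsack in decreasing order of $q_ic_i$. Put $t=-\theta$, and suppose the knapsack becomes full at a slope $s>0$. Apart from ties, the formulas give

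$$(x_i,y_i)=\begin{cases}(0,0)&\text{if }v_i<t,\\ (0,c_i)&\text{if }v_i>t\text{ and }q_ic_i<s,\\ (1,c_i)&\text{if }v_i-q_i>t\text{ and }q_ic_i>s,\\ \big((v_i-t)/q_i,\ s/q_i\big)&\text{if }v_i-q_i<t<v_i\text{ and }q_ic_i>s.\end{cases}$$

The last three cases correspond to the sets $\mathcal I,\mathcal J,\mathcal K$ of Bahamondes and Dahan. The first describes locations whose value is too low to attract the hider.

**Example 1.** Let $v=(4,3,2)$, $p=(\frac12,1,1)$, $c=(1,2,2)$, and $a=(1,\frac12)$, with two items of weight one. Taking B = H gives $\theta^*=-\frac95$ and $x=(1,\frac25,\frac1{10})$. On the two sides of $\theta^*$, the formulas give $y=(1,0,0)$ and $y=(1,\frac23,1)$. The combination that uses two items is $y=(1,\frac25,\frac35)$, and the value of $\Gamma$ is $\frac{19}5$. △

When the locations differ only in capacity, no thresholds are needed. We include this case, due to McCann and Dahan (2023, 2025), to complete the classification.

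**Proposition 2.** *Let $p$ and $v$ be constant, and let $c_1\le\dots\le c_n$. Let $\varphi$ be the greatest convex minorant of $k\mapsto F_H(c([k]))$ on $\{0,\dots,n\}$, and put $y_i=\varphi(i)-\varphi(i-1)$. Pad the accuracies with zeros to length $n$, sort them increasingly, and average them over each maximal block on which $y$ is constant. The resulting vector $x$ and the vector $y$ are equilibrium marginals.*

## 4. Equilibrium Computation

Theorem 1 leaves three tasks: evaluating its formulas, finding $\theta^*$, and turning marginals into strategies. The first is fast because $(G_k(\lambda))_{k,\lambda}$ is a Monge matrix.

**Lemma 1.** *Fix $d$. Given $\theta$, all $\lambda_k$, $z(\theta)$, and $\zeta(\theta)$ can be computed in time $O(N\log N)$. They can also be computed in time $O(N\log^2N)$ with the comparisons that involve $\theta$ grouped into $O(\log^2N)$ parallel rounds.*

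The next lemma handles the third task, for either player and any number of types.

**Lemma 2.** *Given a point of a player's polytope, one can compute in time $O(N\log^2N)$ a schedule with that marginal, $O(N)$ records, and at most $n$ distinct allocations. If the player has one type, time $O(n)$ suffices.*

To find $\theta^*$ when $d=1$, we use the fact that $\lambda_k$ is monotone in both $k$ and $\theta$. This allows a search with only $O(\log N)$ evaluations. For larger $d$, we eliminate one threshold at a time.

**Theorem 2.** *A NE of $\Gamma$, given by two schedules with $O(N)$ records and supports of size at most $n$, can be computed deterministically in time*

*(a) $O(n)$ if $d_S=d_H=1$;*

*(b) $O(N\log^2N)$ if $d=1$, or if $p$ and $v$ are constant;*

*(c) $O(N(\log N)^{C_d})$ for every fixed $d$, where $C_d$ depends only on $d$.*

The bound in (a) is the time needed to read the input. The support bound is also best possible: with one resource per player and constant values, both equilibrium marginals must be proportional to $(1/p_i)_{i\in[n]}$.

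## 5. Complexity of the General Game

We now turn to the cases left out of Theorem 2. For a nonnegative matrix $M$ with no zero row or column, consider the covering linear program

$$\min\{\mathbf 1^\top\xi:\ M\xi\ge\mathbf 1,\ \xi\ge0\}.\tag{C}$$

**Theorem 3.** *Let $M$ be given by its $e$ nonzero entries. In time $O(e)$, one can construct an instance of $\Gamma$ with $N=O(e)$ and unit capacities such that:*

*(i) the optimal value of (C) is an explicit affine function of the value of $\Gamma$;*

*(ii) an optimal solution of (C) can be read in time $O(e)$ from any pair of equilibrium marginals.*

*The instance can be chosen with all $v_i=1$, or with all $p_i=1$. If $M$ is rational, its numbers have polynomial bit length.*

A matrix game can be made positive by adding a constant. Its value is then the reciprocal of the optimum of (C), and normalizing an optimal $\xi$ gives an optimal strategy for the maximizing column player. The other player is handled symmetrically. This yields the following classification.

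**Corollary 1.** *Consider the 32 models obtained by holding each of $c,p,v,a,w$ constant or allowing it to vary. In the six models where $a$, $w$, and at least one of $p,v$ vary, an algorithm with running time $T(N)$ solves every $k\times k$ matrix game in time $O(k^2)+2T(O(k^2))$. The other 26 models can be solved in time $O(N\log^2N)$.*

An analytical solution of any of the six models would thus solve all matrix games, which are equivalent to linear programs (Adler 2013).

Theorem 3 is a reduction and does not give an unconditional lower bound. Each player's polytope is a linear image of a transportation polytope with $O(N^2)$ variables, so $\Gamma$ is always a linear program of polynomial size. Strongly polynomial algorithms for linear programming have recently been announced (OpenAI 2026; see also arXiv:2612.15390). Our results do not rely on them. A near-linear algorithm for $\Gamma$ would be much stronger, since it would solve (C) exactly in time near-linear in $e$.

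## 6. Conclusion

We characterized equilibrium marginals for the hide-and-seek game with five kinds of heterogeneity. The game can be solved in near-linear time when one player has boundedly many resource types, or when the locations differ only in capacity. With many types on both sides, varying either the detection rates or the values makes it as hard as an arbitrary matrix game.

Two quantitative questions remain. We do not know whether the factor $\log^2N$ in Theorem 2(b) can be reduced. Our exponent $C_d$ also grows exponentially with $d$, and it would be interesting to obtain time $N(d\log N)^{O(1)}$.

# Proofs of Statements

## EC.1. Proofs of Section 3

**Proof of Proposition 1.** Every allocation satisfies the constraints of its player's polytope, and hence so does every marginal. The converse is Lemma 2, whose proof does not use this proposition. By independence, the expected payoff is $u$ evaluated at the marginals. The equilibrium conditions of the two games therefore coincide. ∎

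**Proof of Theorem 1.** (i) We first show that $z(\theta)\in\mathcal Z$. For integers $k\ge0$, we have $F(k)=\min_{\lambda\in\Lambda}\{\lambda k+F^*(\lambda)\}$. The minimum is attained at the strength of the $(k+1)$st strongest resource, or at zero if there is none. Exchanging two minima gives

$$R_k=\min_{T\subseteq[n]}\Big\{\operatorname{rk}(T)+\sum_{i\notin T}D_{ik}\Big\}.$$

Starting from $z^0=0$, extend $z^{k-1}$ to a maximal element $z^k$ of $\{z\in P:z\le D_{\cdot k}\}$. Only the location owning segment $k$ has its bound raised. Since $z^{k-1}$ was maximal and $P$ is closed downward, only that coordinate can increase. By (E2), it increases by $R_k-R_{k-1}$. Thus $z:=z(\theta)$ equals $z^K$, and it lies in $\mathcal Z$ because all bounds $D_{iK}$ are infinite.

If segment $k$ is $(i,j)$, then

$$G_k(\lambda)-G_{k-1}(\lambda)=\min\{\lambda b_i,\tau_{ij}\}-\min\{\lambda b_i,\tau_{i,j-1}\}.\tag{2}$$

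This is nondecreasing in $\lambda$, so $\lambda_k\le\lambda_{k-1}$. Hence the sets $T_k=\{i:D_{ik}>\lambda_kb_i\}$ increase from $T_0=\emptyset$ to $T_K=[n]$. Moreover,

$$R_k=z^k([n])\le\operatorname{rk}(T_k)+\sum_{i\notin T_k}D_{ik}\le F^*(\lambda_k)+\lambda_kb(T_k)+\sum_{i\notin T_k}D_{ik}=R_k.$$

Equality holds throughout, so $T_k$ is tight for $z^k$. As $z\ge z^k$, it is also tight for $z$, and

$$z_i=z_i^k\le D_{ik}\quad(i\in T_k),\qquad z_i\ge z_i^k=D_{ik}\quad(i\notin T_k).\tag{3}$$

Next, we show that $z$ is a best response to $\zeta:=\zeta(\theta)$. Fix $i$, and let $k$ be the first index with $i\in T_k$, so that $\pi_i=\mu_k$. Since $D_{ik}>0$, we have $\pi_i\le s_{i1}=\beta_i$. Since $i$ has entered once its last segment is listed, $\pi_i\ge s_{i,d+1}$. Using $s_{ij}-s_{i,j+1}=q_i\gamma_i\varepsilon_j$, we obtain

$$\sum_jq_i\varepsilon_j\zeta_i^j=\beta_i-\pi_i.$$

Thus the coefficient of $z_i$ in $\mathcal L_\theta(\cdot,\zeta)$ is $\pi_i$. Every upper level set of $\pi$ is one of the tight sets $T_0,\dots,T_K$, so (E1) applies.

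Conversely, the coefficient of $\zeta_i^j$ in $\mathcal L_\theta(z,\cdot)$ is $\varepsilon_j(\delta_i+\theta_j-q_iz_i)$. Keep $i$ and $k$ as above.

- If $\zeta_i^j>0$, then $s_{ij}>\mu_k$, so segment $(i,j)$ is among the first $k-1$. By (3), $z_i\ge D_{i,k-1}\ge\tau_{ij}$, and the coefficient is nonpositive.
- If $\zeta_i^j<\gamma_i$, then $s_{i,j+1}<\mu_k$, so segment $(i,j+1)$ is not among the first $k$. By (3), $z_i\le D_{ik}\le\tau_{ij}$. Since $D_{ik}>0$, we have $\tau_{ij}=(\delta_i+\theta_j)/q_i$, and the coefficient is nonnegative.

Hence $\zeta$ is a best response, and $(z,\zeta)$ is a saddle point. Its value is

$$\Phi(\theta)=\sum_i\Big[\beta_iz_i-\sum_j\varepsilon_j\gamma_i(q_iz_i-\delta_i-\theta_j)^+\Big]-\sum_j\varepsilon_jr_j\theta_j.$$

For $z_i\ge0$, we have $(q_iz_i-\delta_i-\theta_j)^+=q_i(z_i-\tau_{ij})^++(-\delta_i-\theta_j)^+$. By (3), $z_i^k=\min\{z_i,D_{ik}\}$ for all $i$ and $k$. So $R_k-R_{k-1}$ is the length of the part of segment $k$ that lies below its location's coordinate of $z$. Summing slope times length gives (1).

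(ii) The map $\zeta(\cdot)$ takes finitely many values, so by (i), $\Phi$ is a minimum of finitely many affine functions. It is bounded above by $\max_zg(z,\zeta)$ for any $\zeta$ meeting the budgets. It therefore has a maximizer $\theta^*$. By continuity, $h_{\theta^*}(\zeta)=\Phi(\theta^*)$ for every $\zeta\in\mathcal N$.

Suppose no convex combination of $\mathcal N$ has $\sigma=0$. Then some direction $\theta'$ satisfies $\theta'\cdot\sigma(\zeta)>0$ for all $\zeta\in\mathcal N$. For small $\eta>0$, the vector $\zeta=\zeta(\theta^*+\eta\theta')$ belongs to $\mathcal N$. This gives

$$\Phi(\theta^*+\eta\theta')=\Phi(\theta^*)+\eta\,\theta'\cdot\sigma(\zeta)>\Phi(\theta^*),$$

a contradiction. So $\zeta^*$ exists, and convexity gives $\max_zg(z,\zeta^*)=h_{\theta^*}(\zeta^*)\le\Phi(\theta^*)$. On the other hand, (i) gives $g(z(\theta^*),\zeta)\ge\Phi(\theta^*)$ for every $\zeta$ meeting the budgets. ∎

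**Proof of Proposition 2.** Let $\operatorname{rk}$ be the hider's rank function. The vector $y$ is nonnegative and nondecreasing. If a block ends at $k$, then $\varphi$ touches the original function at $k$, so $y([k])=\operatorname{rk}([k])$. For a subset $T$ of the following block,

$$\operatorname{rk}([k]\cup T)\ge F_H\big(c([k+|T|])\big)\ge\varphi(k+|T|)=\operatorname{rk}([k])+y(T).$$

The same holds for the first block, with $k=0$. Summing over the blocks and using submodularity gives $y(T)\le\operatorname{rk}(T)$ for all $T\subseteq[n]$. Thus $y$ is feasible. The vector $x$ is feasible as an average of allocations.

The upper level sets of $y$ are unions of final blocks, which are tight for $x$. Those of $(1-p_ix_i)_i$ are unions of initial blocks, which are tight for $y$. By (E1), each vector is a best response to the other. ∎

## EC.2. Proofs of Section 4

**Proof of Lemma 1.** Sort $\theta$, the segments, and $\Lambda$, and locate each $\tau_{ij}/b_i$ in $\Lambda$ by binary search. The difference (2) equals $0$, $\lambda b_i-\tau_{i,j-1}$, and $\tau_{ij}-\tau_{i,j-1}$ on three consecutive ranges of $\Lambda$. Add these $K$ functions in turn to a persistent segment tree over $\Lambda$. This takes time $O(N\log N)$. Any entry $G_k(\lambda)$ is then available in time $O(\log N)$, without further comparisons involving $\theta$.

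With $\Lambda$ in decreasing order, (2) shows that the matrix $(G_k(\lambda))$ is Monge. The algorithm of Aggarwal et al. (1987) finds all leftmost row minima of a Monge matrix from a number of entries linear in its two dimensions. This gives all $\lambda_k$ and $R_k$. Each $\pi_i$ follows by binary search, because the sets $T_k$ are nested.

For the parallel version, find the minimum of the middle row by a tournament. Then recurse on the two halves of the rows, restricting their columns by the monotonicity of $\lambda_k$. There are $O(\log N)$ levels, each using $O(N)$ entries and $O(\log N)$ rounds. ∎

**Proof of Lemma 2.** Let the point be $z\in\mathcal Z(b,F)$.

With one type, normalize the strength to one and put $Z_i=z([i])$. At time $t$, place $\lfloor Z_i+t\rfloor-\lfloor Z_{i-1}+t\rfloor$ resources at location $i$. This number is $\lfloor z_i\rfloor$ or $\lceil z_i\rceil$, and has mean $z_i$. Since $Z_n$ is an integer, the total is always $Z_n$, and the allocation changes at most $n-1$ times.

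In general, call a *track* a right-continuous step function on $[0,1)$ whose value is a resource or nothing. Its strength is the time average of the strength it holds. Initially, each resource forms a constant track, and we append infinitely many empty tracks. We serve the locations one at a time, keeping the remaining tracks sorted by strengths $\omega_1\ge\omega_2\ge\cdots$. We maintain the invariant

$$z(T)\le\omega_1+\dots+\omega_{b(T)}\quad\text{for every set $T$ of unserved locations.}\tag{4}$$

Consider a location $i$ other than the last, and skip it if $z_i=0$. Put $E_j=\omega_j+\dots+\omega_{j+b_i-1}$. This sequence is nonincreasing and eventually zero, and $E_1\ge z_i$ by (4). Choose $j$ with $E_j\ge z_i>E_{j+1}$.

Give location $i$ the tracks $j+1,\dots,j+b_i-1$, together with track $j$ on $[0,t)$ and track $j+b_i$ on $[t,1)$. Its mean load is continuous in $t$, and equals $E_{j+1}$ at $t=0$ and $E_j$ at $t=1$. Choose $t$ so that the load is $z_i$.

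Join the unused parts of tracks $j$ and $j+b_i$ into one track. Its strength $\omega_j+E_{j+1}-z_i$ lies in $[\omega_{j+b_i},\omega_j]$, so it takes position $j$ in the sorted list. The first $k$ tracks now have total strength $\omega_1+\dots+\omega_k$ if $k<j$, and $\omega_1+\dots+\omega_{k+b_i}-z_i$ if $k\ge j$. The old invariant, applied to $T$ or to $T\cup\{i\}$ respectively, gives the new one.

Give the last location $i$ the first $b_i$ remaining tracks. By (4), its load is at least $z_i$. No resource is ever used twice at the same time, and $z([n])$ is the total strength. Hence this load equals $z_i$, and all resources are always deployed. There are at most $n-1$ cut times, and so at most $n$ allocations.

For the running time, store the list in a balanced tree with subtree counts and strengths. Consecutive untouched tracks of one type form a single node with a multiplicity. Each $E_j$ then costs $O(\log N)$. Binary searches over the node boundaries, first for $j$ and then for $j+b_i$, leave a range on which $E_j$ is affine in $j$. One division and one rounding then give $j$.

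Store each track in a balanced tree of its constant pieces, with subtree integrals. Bisect over the breakpoints of one cut track and then of the other, keeping the load below $z_i$ at the left end and at least $z_i$ at the right end. A linear equation then gives $t$. Splitting and joining take time $O(\log N)$.

Each location thus costs $O(\log^2N)$, apart from removing nodes, and creates $O(1)$ nodes and pieces. Every node or piece is removed once and yields at most one record. ∎

**Proof of Theorem 2.** By Proposition 1 and Lemma 2, it suffices to compute equilibrium marginals. If $p$ and $v$ are constant, Proposition 2 gives them in time $O(N\log N)$, by sorting and a convex hull computation.

The procedures of Lemma 1 use $\theta$ only to form affine functions of $\theta$ and test their signs. We call such a procedure *affine*. It can be run with one coordinate $\theta_j$ perturbed by $\pm\eta$, for an infinitesimal $\eta>0$, by deciding ties according to the coefficient of $\theta_j$.

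For $d=1$, a *probe* at $\theta_0$ runs the procedure at $\theta_0\pm\eta$ and returns $\zeta^\pm$. The numbers $\sigma^\pm=\sigma_1(\zeta^\pm)$ are the one-sided derivatives of $\Phi$. If $\sigma^-\ge0\ge\sigma^+$, the probe *succeeds*: $\theta_0$ is a maximizer, and Theorem 1(ii) gives equilibrium marginals. Otherwise, all maximizers lie strictly on one known side of $\theta_0$. Failed probes thus confine the maximizers to an open interval $\Theta$. We will use the following fact:

$$\text{after at least one failed probe, the objective is not affine on }\Theta.\tag{5}$$

Indeed, it would otherwise have a nonzero slope on $\Theta$ and yet attain its maximum there.

**Part (b).** Let $L=|\Lambda|$. We show that one of $O(\log N)$ probes succeeds, and that each can be chosen in time $O(N\log N)$.

*First stage.* For each $i$, the numbers $q_ib_i\lambda-\delta_i$ with $\lambda\in\Lambda$ form a sorted list, and binary search finds the part lying in $\Theta$. Take the median of each nonempty part, weight it by the size of that part, and probe at the weighted median of these medians. This removes at least a quarter of the remaining numbers from $\Theta$. After $O(\log N)$ probes, none remains.

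Every entry $G_k(\lambda)$ is now affine on $\Theta$, and the tree of Lemma 1 supplies this affine function in time $O(\log N)$. The last sum in (1) is also affine on $\Theta$. The interval is bounded, since otherwise all entries would be constant on it, contradicting (5).

*Second stage.* Number $\Lambda$ in decreasing order, and let $l_k(\theta)$ be the index of $\lambda_k$. This index is nondecreasing in $k$. It is also nondecreasing in $\theta$: raising $\theta$ raises the bounds $D_{ik}$, which adds to $G_k$ a nondecreasing function of $\lambda$, as in (2).

Let $l_k^-\le l_k^+$ be the values of $l_k$ just inside the two ends of $\Theta$. They are known from the probes made there. Repeat the last row until the number of rows is a power of two, and define

$$W_\Delta=\sum_{k\ge1,\ \Delta\mid k}(l_k^+-l_k^-)\qquad\text{for }\Delta\text{ a power of two}.$$

Suppose $W_\Delta\le3L$. For each row $k$ divisible by $\Delta$, compute the lower envelope of its entries with indices from $l_k^-$ to $l_k^+$. In total time $O(N\log N)$, this gives all jumps of these functions $l_k$ in $\Theta$. The sizes of the jumps sum to $W_\Delta$. A probe at the median jump, weighted by size, therefore reduces $W_\Delta$ by at least half.

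For an odd multiple $k$ of $\Delta/2$, monotonicity in $k$ gives, with $l_0^-=1$,

$$l_k^+-l_k^-\le\big(l^+_{k+\Delta/2}-l^-_{k+\Delta/2}\big)+\big(l^-_{k+\Delta/2}-l^-_{k-\Delta/2}\big).$$

The second terms telescope, so $W_{\Delta/2}\le2W_\Delta+L$.

Start with $\Delta$ equal to the number of rows, for which $W_\Delta\le L$. Each time we halve $\Delta$, the new sum is at most $3L$, and two probes bring it back to at most $L$. Once $\Delta=1$, another $O(\log L)$ failed probes would give $W_1=0$. All $\lambda_k$ would then be constant on $\Theta$, so $\Phi$ would be affine there, contradicting (5). Hence a probe succeeds.

**Part (a).** Absorb the common accuracy and weight into $p$ and $v$, and take B = H. Let

$$\bar\tau_i(\theta)=\min\{1,(v_i+\theta)^+/q_i\}.$$

This function is nondecreasing and has two kinks. Here $\Lambda=\{0,1\}$ and $R_k=\min\{r_S,\sum_i\min\{1,D_{ik}\}\}$, so (1) becomes

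$$\Phi(\theta)=\max\Big\{\sum_iq_ic_ix_i:\ 0\le x\le\bar\tau(\theta),\ x([n])\le r_S\Big\}-r_1\theta-\sum_ic_i(-v_i-\theta)^+.$$

We maintain $\Theta$ and a partition of the locations into a top, middle, and bottom part, $I_1,I_2,I_3$, according to $q_ic_i$. Initially, $I_2=[n]$. Throughout $\Theta$, we require that $\bar\tau(I_1)\le r_S$, and that $\bar\tau(I_1\cup I_2)\ge r_S$ unless $I_3=\emptyset$. The greedy knapsack solution then fills $I_1$ and ignores $I_3$.

Let $\nu$ be $|I_2|$ plus the number of kinks in $\Theta$. Locations outside $I_2$ with no kink in $\Theta$ enter $\Phi$ only through their contributions to

$$\bar\tau(I_1),\qquad\sum_{i\in I_1}q_ic_i\bar\tau_i,\qquad\sum_ic_i(-v_i-\theta)^+.$$

These contributions are affine on $\Theta$, and we store their totals. The one-sided derivatives of $\Phi$ at a point of $\Theta$ then cost $O(\nu)$, by linear-time weighted median selection. We use these derivatives for the probes.

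In each iteration, first probe at the median kink in $\Theta$, if there is one. Then, if $|I_2|\ge2$, let $I_2'$ be the upper half of $I_2$. The function $\bar\tau(I_1\cup I_2')-r_S$ is continuous and nondecreasing. Repeated median search over its kinks, aggregating the terms that become affine, finds a zero in $\Theta$ or shows that there is none, in time $O(\nu)$. Probe at the zero, if any. The function is now either nonpositive or nonnegative throughout $\Theta$. In the first case, move $I_2'$ to $I_1$. In the second, move $I_2\setminus I_2'$ to $I_3$.

Each iteration costs $O(\nu)$ and replaces $\nu$ by at most $(\nu+1)/2$, so the total cost is $O(n)$. When $\nu=1$, the function $\Phi$ has at most one breakpoint in $\Theta$. By (5), it has exactly one, which is $\theta^*$.

Finally, $\lambda_k$ equals one until $\sum_i\min\{1,D_{ik}\}$ exceeds $r_S$, and zero afterward. Weighted median selection finds the segment where this happens without sorting. It therefore gives $z(\theta^*)$ and $\zeta^\pm$ in time $O(n)$.

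**Part (c).** Let $\Phi_j(\theta_1,\dots,\theta_j)$ be the maximum of $\Phi$ over the remaining coordinates. It is attained because $\Phi$ is a minimum of finitely many affine functions and is bounded above.

A *$j$-certificate* at $(\theta_1,\dots,\theta_j)$ consists of values $\theta_{j+1},\dots,\theta_d$ and a vector $\zeta\in\mathcal B$ such that

$$\sigma_l(\zeta)=0\quad(l>j),\qquad h_\theta(\zeta)=\Phi(\theta).$$

In this case, $h_\theta(\zeta)$ does not depend on $\theta_{j+1},\dots,\theta_d$. It is therefore an affine majorant of $\Phi_j$ that is exact at the given point.

By downward induction, we construct an affine procedure $\mathcal P_j$ that returns a $j$-certificate. Its vector $\zeta$ depends only on the outcomes of the sign tests, and its values $\theta_{j+1},\dots,\theta_d$ are returned as affine functions of the input. For $\mathcal P_d$, we take the parallel procedure of Lemma 1.

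Given $\mathcal P_j$, let $\theta'=(\theta_1,\dots,\theta_{j-1})$ be the input of $\mathcal P_{j-1}$. To probe a value $\rho$ that is an affine function of $\theta'$, run $\mathcal P_j$ at $(\theta',\rho\pm\eta)$. This is an affine procedure in $\theta'$. By continuity, its two outputs give $j$-certificates at $(\theta',\rho)$. The numbers $\sigma_j(\zeta^\pm)$ are the one-sided derivatives of $\Phi_j(\theta',\cdot)$.

If $\sigma_j(\zeta^-)\ge0\ge\sigma_j(\zeta^+)$, take a convex combination $\zeta$ of $\zeta^\pm$ with $\sigma_j(\zeta)=0$. Complete $(\theta',\rho)$ to a vector $\theta$ using either certificate. Convexity gives $h_\theta(\zeta)\le\Phi_j(\theta',\rho)=\Phi(\theta)$, and the reverse inequality always holds. We have thus found a $(j-1)$-certificate. If the probe fails, it narrows an open interval $\Theta$ that contains all maximizers of $\Phi_j(\theta',\cdot)$.

Probe zero first, and then simulate $\mathcal P_j$ with $\theta_j\in\Theta$ unknown. In each round, a test that does not involve $\theta_j$ is performed directly. Every other test changes sign at a root that is affine in $\theta'$. Sort these roots and the ends of $\Theta$ in $O(\log^2N)$ rounds with the network of Batcher (1968). A binary search with $O(\log N)$ probes then excludes all roots from $\Theta$, which decides every test of the round.

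If the simulation finished without a successful probe, a single $\zeta$ would certify all of $\Theta$. Then $\Phi_j(\theta',\cdot)$ would be affine on $\Theta$, which is impossible as in (5). So a probe succeeds.

If $\mathcal P_j$ uses time $T=N(\log N)^{O(1)}$ and $U$ rounds, then $\mathcal P_{j-1}$ uses time $O(T\log^2N+UT\log N)$ and $O(U\log^2N+U^2\log N)$ rounds. For fixed $d$, the procedure $\mathcal P_0$ therefore takes time $N(\log N)^{O(1)}$. It returns a maximizer $\theta^*$ and a vector $\zeta$ that meets all budgets and satisfies $\max_zg(z,\zeta)=\Phi(\theta^*)$. By Theorem 1(i), $(z(\theta^*),\zeta)$ is an equilibrium. ∎

## EC.3. Proofs of Section 5

**Proof of Theorem 3.** We first encode (C) in an auxiliary game. It has positive coefficients $q_i$ and two lists of $n$ positive numbers. A maximizer chooses a permutation $x$ of the first list, a minimizer chooses a permutation $y$ of the second, and the payoff is $\sum_iq_ix_iy_i$. Mixed strategies correspond to points in the convex hulls of these permutations.

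*Construction.* Let $M$ have $m_1$ rows and $m_2$ columns. Scale it so that every nonzero entry is at least one. Put

$$\alpha=4+2\sum_{j,k}M_{jk},\qquad\rho=2+\sum_{j,k}M_{jk}\alpha^{2j},\qquad \kappa=m_2+1.$$

There are $n=e+m_1+m_2\le3e$ locations, with the following coefficients.

| Location | Range | Coefficient |
|---|---|---|
| $(j,k)$ | $M_{jk}>0$ | $\rho^k/(\alpha^jM_{jk})$ |
| $(j,\kappa)$ | $j\in[m_1]$ | $\alpha^j\rho^{\kappa}$ |
| $(0,k)$ | $k\in[m_2]$ | $2\rho^k$ |

Group the locations by their first index into $B_0,\dots,B_{m_1}$, and by their second index into $C_1,\dots,C_\kappa$. Define

$$X_0=m_2,\qquad X_j=2\alpha^j\sum_kM_{jk}\quad(j\in[m_1]),$$

$$Y_k=\rho^{-k}\Big(2+\sum_jM_{jk}\alpha^{2j}\Big)\quad(k\in[m_2]),\qquad Y_\kappa=m_1\rho^{-\kappa}.$$

For each $B_j$, the maximizer's list contains $|B_j|-1$ copies of $\alpha^j$ and one more entry that brings the total to $X_j$. These entries lie in $[\alpha^j,\alpha^{j+1})$. For each $C_k$, the minimizer's list contains $|C_k|-1$ copies of $\rho^{-k}$ and one more entry that brings the total to $Y_k$. These entries lie in $[\rho^{-k},\rho^{-k+1}]$.

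The permutations that keep each group's entries within that group span the products of simplices

$$\mathcal X=\{x:\ x_i\ge\alpha^j\text{ on }B_j,\ x(B_j)=X_j\ \ \forall j\},$$

$$\mathcal Y=\{y:\ y_i\ge\rho^{-k}\text{ on }C_k,\ y(C_k)=Y_k\ \ \forall k\}.$$

*An equilibrium.* Let $\xi$ be optimal for (C), and let $\eta$ be optimal for the dual program $\max\{\mathbf 1^\top\eta:M^\top\eta\le\mathbf 1,\ \eta\ge0\}$. All their entries lie in $[0,1]$, because the nonzero entries of $M$ are at least one. Define $x^*$ and $y^*$ by the following table.

| Location | $x^*$ | $y^*$ | $qx^*$ | $qy^*$ |
|---|---|---|---|---|
| $(j,k)$ | $\alpha^jM_{jk}(2-\xi_k)$ | $\rho^{-k}M_{jk}(\alpha^{2j}+\eta_j)$ | $\rho^k(2-\xi_k)$ | $\alpha^j+\eta_j\alpha^{-j}$ |
| $(j,\kappa)$ | $\alpha^j(M\xi)_j$ | $\rho^{-\kappa}$ | $\rho^\kappa\alpha^{2j}(M\xi)_j$ | $\alpha^j$ |
| $(0,k)$ | $1$ | $\rho^{-k}(2-(M^\top\eta)_k)$ | $2\rho^k$ | $4-2(M^\top\eta)_k$ |

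Summing over the groups and using the feasibility of $\xi$ and $\eta$ shows that $x^*\in\mathcal X$ and $y^*\in\mathcal Y$.

The coefficients $qy^*$ lie in $[2,4]$ on $B_0$, and in $[\alpha^j,\alpha^j+1]$ on $B_j$ for $j\ge1$. They increase strictly from group to group, as do the entries of the maximizer's list. By the rearrangement inequality, every best response to $y^*$ lies in $\mathcal X$. Maximizing over each simplex, we find that the best responses are exactly the vectors

$$x\in\mathcal X\quad\text{with}\quad x_{j\kappa}=\alpha^j\text{ whenever }\eta_j>0.\tag{6}$$

By complementary slackness, $x^*$ is one of them.

The coefficients $qx^*$ lie in $[\rho^k,2\rho^k]$ on $C_k$ for $k\le m_2$, and are at least $\rho^\kappa$ on $C_\kappa$. They increase from group to group, while the entries of the minimizer's list do not increase. Hence some best response to $x^*$ lies in $\mathcal Y$. Within $\mathcal Y$, a vector is optimal if $y_{0k}=\rho^{-k}$ whenever $\xi_k>0$. By complementary slackness, $y^*$ has this property. Thus $(x^*,y^*)$ is an equilibrium.

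For $k\le m_2$, the group $C_k$ contributes $(2-\xi_k)\big(2+\sum_jM_{jk}\alpha^{2j}\big)+\xi_k$ to the payoff. The group $C_\kappa$ contributes $\sum_j\alpha^{2j}(M\xi)_j$. The value of the auxiliary game is therefore

$$4m_2+2(\rho-2)-\mathbf 1^\top\xi.\tag{7}$$

*Recovering a solution.* Let $x$ be any optimal strategy of the maximizer. Then $(x,y^*)$ is an equilibrium, so $x$ satisfies (6), and $y^*$ is a best response to $x$ within $\mathcal Y$.

Whenever $M_{jk}>0$, we have $y^*_{jk}>\rho^{-k}$. Hence $q_{jk}x_{jk}$ equals the minimum of $q_ix_i$ over $C_k$. Write this minimum as $\rho^k(2-\xi'_k)$. Since $q_{0k}x_{0k}=2\rho^k$, we have $\xi'_k\ge0$. Furthermore, $\xi'_k>0$ forces $y^*_{0k}=\rho^{-k}$, that is, $(M^\top\eta)_k=1$.

The equation $x(B_j)=X_j$ gives $x_{j\kappa}=\alpha^j(M\xi')_j$. By (6), $(M\xi')_j\ge1$, with equality whenever $\eta_j>0$. Thus $\xi'$ is feasible for (C) and complementary to $\eta$, so it is optimal. It is computed as $\xi'_k=2-x_{jk}/(\alpha^jM_{jk})$, for any $j$ with $M_{jk}>0$.

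*Realization as $\Gamma$.* Take $c=\mathbf 1$ and $r_S=r_H=n$.

- For $v=\mathbf 1$, let the detection rates be the coefficients $q_i$ divided by their maximum. Let the accuracies be the maximizer's list divided by its maximum, and let the weights be the minimizer's list. Then $u$ is a constant minus a positive multiple of the auxiliary payoff, and S is the maximizer.
- For $p=\mathbf 1$, let $v=q$ and let the weights be the maximizer's list. Let the accuracies be $1-t/2$, where $t$ ranges over the minimizer's list, whose entries lie in $(0,1]$. Then $u$ is half the auxiliary payoff, and H is the maximizer.

In both cases, (7) gives (i), and the recovery step gives (ii). The construction uses $O(e)$ operations. Its numbers involve only powers of $\alpha$ and $\rho$ with exponents $O(e)$, so they have polynomial bit length when $M$ is rational. ∎

**Proof of Corollary 1.** If $a$ or $w$ is constant, then $d=1$. In this case, and when $p$ and $v$ are both constant, Theorem 2(b) applies. Each of the other six models contains one of the two families of instances in Theorem 3. Given a $k\times k$ matrix game, apply that theorem to the matrix and to its negated transpose, each shifted to be positive. This yields the value and optimal strategies for both players. ∎
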